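\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{prob*}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title{Halfspaces of median algebras as Schur multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the matrix recording which points of a median algebra lie in which halfspaces is a bounded Schur multiplier on the Schatten class $S_p$, for $1<p<\infty$ and $p\neq 2$, if and only if the median algebra has finite rank. This extends the theorem of Macaev and Gohberg--Krein on triangular truncation to all finite dimensional ${\rm CAT}(0)$ cube complexes, including those that embed isometrically in no finite product of trees. The proof rests on a structure theorem: a median algebra of rank $r$ carries a number of total orders, depending only on $r$, such that one side of every wall is a signed sum of intervals, one for each order. It also follows that the sign rank of a cube complex is bounded in terms of its dimension.
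\end{abstract}

\maketitle

\section{Introduction.}

This paper is concerned with Hilbert transforms associated to ${\rm CAT}(0)$ cube complexes and, more generally, to median algebras.

The matrix analogue of the Hilbert transform multiplies the $(i,j)$-entry of a matrix by the sign of $i-j$. By work of Macaev and Gohberg--Krein \cite{Mac,GK}, it is bounded on the Schatten class $S_p$ for $1<p<\infty$, with norm of order $p^2/(p-1)$. Its symbol has a geometric meaning: the rows are half-lines of $\R$, the columns are points, and an entry records whether the point lies in the half-line.

Any space with a notion of halfspace gives rise to such a symbol. If $M$ is a median algebra with set of halfspaces $\HH$, we define
\[\sgn_M\colon\HH\times M\to\{\pm1\},\qquad \sgn_M(\h,x)=\begin{cases}+1&\text{if }x\in\h,\\-1&\text{if }x\notin\h.\end{cases}\]
The main example to keep in mind is the vertex set of a ${\rm CAT}(0)$ cube complex. Its halfspaces include the sides of all hyperplanes, and its rank is the dimension of the complex. Real trees and asymptotic cones of finite dimensional ${\rm CAT}(0)$ cube complexes are further examples of finite rank.

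When a group $G$ acts on $M$, each pair $(\h,x)$ also yields a function $g\mapsto\sgn_M(\h,gx)$. It can be regarded either as a Herz--Schur multiplier on $S_p(\ell^2G)$, or as a Fourier multiplier on the noncommutative $L_p$-space of $G$. Symbols of this kind have been studied intensively since Mei and Ricard proved the boundedness of free Hilbert transforms \cite{MR}. Gonz\'alez-P\'erez, Parcet and Xia treated actions on simplicial and real trees, and they proposed actions on spaces split by a barrier as a general model for Hilbert transforms on groups \cite{GPX}. Lu and Xia obtained results for Coxeter groups, buildings and graph products \cite{LX1,LX2}. These works are based on versions of Cotlar's identity, which in the case of trees expresses the fact that no two walls cross. They lead to the following problem.

\begin{prob*}
Do the halfspaces of an arbitrary finite dimensional ${\rm CAT}(0)$ cube complex define bounded multipliers for $1<p<\infty$?
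\end{prob*}

Finite dimensionality is no guarantee in other geometries. Parcet, de la Salle and Tablate showed that the symbol given by the hemispheres of the $2$-sphere is unbounded on $S_p$ for every $p\neq2$ \cite{PST}.

If the hyperplanes of a cube complex can be coloured with finitely many colours so that crossing hyperplanes have different colours, the problem for Schur multipliers reduces to the case of trees. Such a colouring exists exactly when the complex embeds isometrically in a finite product of trees, and the resulting bound depends on the number of colours. However, this number is not controlled by the dimension \cite{BvdV}. It can be infinite for complexes of bounded degree \cite{CH}, and even for square complexes of degree at most five \cite{DP}.

We solve the problem for Schur multipliers, with no colourability, local finiteness or discreteness assumption. The solution comes from a substitute for the missing embedding in a product of trees. Set
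\[N(r):=\frac{(2r-1)!}{(r-1)!},\]
so that $N(1)=1$, $N(2)=6$ and $N(3)=60$. An \emph{order-interval} of a totally ordered set is a possibly empty subset that contains every element lying between two of its elements.

\begin{thmintro}\label{A}
Let $M$ be a median algebra of rank at most $r$, where $1\leq r<\infty$. Fix $o\in M$ and set $N=N(r)$. There exist total orders $<_1,\dots,<_N$ on $M$ and signs $\epsilon_1,\dots,\epsilon_N$ with the following property. For every halfspace $\h$ with $o\notin\h$, we have
\[\one_{\h}=\sum_{j=1}^N\epsilon_j\one_{J_j(\h)},\]
where each $J_j(\h)\subseteq\h$ is an order-interval for $<_j$.
\end{thmintro}

For a finite tree, this is the familiar fact that the descendants of a vertex appear consecutively in a depth-first search. We prove Theorem~\ref{A} for every family of sets without $r+1$ pairwise-crossing members; see Theorem~\ref{families}.

We write $\|k\|_{p,cb}$ for the completely bounded norm of a kernel $k$ as a Schur multiplier on $S_p$.

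\begin{thmintro}\label{B}
There is an absolute constant $C$ such that the following hold for every median algebra $M$ and all $1<p<\infty$.
\begin{enumerate}
\item If $M$ has finite rank $r\geq1$, then
\[\|\sgn_M\|_{p,cb}\leq C\,N(r)\,\frac{p^2}{p-1}.\]
Moreover, $\sgn_M$ is of weak type $(1,1)$, with constant at most $C\,N(r)^2$.
\item If $M$ has rank at least $r\geq 1$, the norm of $\sgn_M$ on $S_p$ is at least $(r/2)^{|1/2-1/p|}$.
\end{enumerate}
In particular, for $p\neq2$, the multiplier $\sgn_M$ is bounded on $S_p$ if and only if $M$ has finite rank.
\end{thmintro}

The dependence on $p$ is the same as for $M=\R$, hence optimal. We make no such claim for the dependence on $r$. For groups, we obtain:

\begin{corintro}\label{C}
Let a discrete group $G$ act by automorphisms on a median algebra $M$ of finite rank $r\geq 1$. Given $\h\in\HH$ and $x\in M$, set $\varphi(g):=\sgn_M(\h,gx)$. For $1<p<\infty$, the Herz--Schur multiplier with symbol $\varphi$ has completely bounded norm at most $C\,N(r)\,p^2/(p-1)$ on $S_p(\ell^2G)$. If $G$ is amenable, the same bound holds for the Fourier multiplier with symbol $\varphi$.
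\end{corintro}

We do not settle the problem for Fourier multipliers on non-amenable groups. That case does not follow formally from Corollary~\ref{C}, since transference from Schur to Fourier multipliers can fail without amenability \cite{GPPW}.

Theorem~\ref{A} also shows that the walls of a finite cube complex can be made linear, in a space whose dimension does not depend on the size of the complex.

\begin{corintro}\label{D}
Let $M$ be a median algebra of finite rank $r\geq1$ and set $d=3^{N(r)}$. For every finite subset $Y\subseteq M$, there is a map $\iota\colon Y\to\R^d$ with the following property. For each $\h\in\HH$, some linear functional is positive on $\iota(Y\cap\h)$ and negative on $\iota(Y\setminus\h)$.
\end{corintro}

In other words, the finite submatrices of $\sgn_M$ have sign rank at most $3^{N(r)}$. For comparison, Alon, Moran and Yehudayoff showed that set systems of VC dimension one have sign rank at most $3$, while there is no bound in VC dimension two \cite{AMY}.

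Let us describe the idea behind Theorem~\ref{A}. The halfspaces that contain a point $x$ and miss $o$ form a poset of width at most $r$, which Dilworth's theorem splits into $r$ chains. This is used to embed intervals in $\R^r$, in \cite{BCGNW} for cube complexes and in \cite{Fio} for median spaces. The difficulty is to choose the chains consistently as $x$ varies. We only ask for a weak form of consistency: if a halfspace lies on the $j$-th chain of two points, then these two chains agree up to that halfspace. This can be achieved if we allow more chains and count them with signs. We argue by induction on $r$, using a stratification of the halfspaces adapted from Wright's proof that finite dimensional ${\rm CAT}(0)$ cube complexes have finite asymptotic dimension \cite{Wri}.

\smallskip
{\bf Structure of the paper.} Section~\ref{prelim} collects what we need on median algebras and Schur multipliers. In Section~\ref{chains sect}, we construct consistent families of chains in finite posets; we deduce Theorem~\ref{A} in Section~\ref{orders sect}. Theorem~\ref{B} and Corollary~\ref{C} are proved in Section~\ref{mult sect}, and Corollary~\ref{D} in Section~\ref{sign sect}.

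\section{Preliminaries.}\label{prelim}

\subsection{Median algebras and posets.}

We refer to \cite{Rol,Bow} for background. Let $M$ be a median algebra with median map $m$. The \emph{interval} $I(x,y)$ consists of the points $z$ with $m(x,y,z)=z$. A subset is \emph{convex} if it contains the interval between any two of its points. A \emph{halfspace} is a subset $\h$ such that $\h$ and $M\setminus\h$ are both convex and nonempty.

Two subsets $F,F'$ of a set $X$ \emph{cross} if the four sets $F\cap F'$, $F\setminus F'$, $F'\setminus F$ and $X\setminus(F\cup F')$ are nonempty. This relation is unchanged when either subset is replaced with its complement. The \emph{rank} of $M$ is the supremum of the sizes of finite families of pairwise-crossing halfspaces; see Proposition~6.2 in \cite{Bow}.

We will use two standard facts, which can be found in Section~2 of \cite{Rol}. Finitely many pairwise-intersecting convex sets have a common point (Helly's theorem). Given two disjoint nonempty convex sets, some halfspace contains the first and misses the second.

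Let now $P$ be a poset. For $p\in P$, we write $\dn p:=\{q\in P\mid q\leq p\}$. A subset $I\subseteq P$ is a \emph{down-set} if $\dn p\subseteq I$ for all $p\in I$; complements of down-sets are \emph{up-sets}. The \emph{width} of a subset is the largest size of an antichain that it contains. We denote by $\DD_r(P)$ the collection of down-sets of width at most $r$. The empty set counts both as a chain and as a down-set.

\subsection{Schur multipliers.}

Consider sets $S,T$ and a kernel $k\colon S\times T\to\C$. By a \emph{matrix}, we mean a finitely supported family $A=(A_{st})_{s\in S,t\in T}$ of operators on a finite dimensional Hilbert space $H$. We view it as an operator $\ell^2(T)\otimes H\to\ell^2(S)\otimes H$. If $s_1(A)\geq s_2(A)\geq\dots$ are its singular values, we set
\[\|A\|_p:=\Big(\sum_n s_n(A)^p\Big)^{1/p},\qquad\|A\|_{1,\infty}:=\sup_n\, n\,s_n(A).\]

Let $k\circ A$ be the matrix with entries $k(s,t)A_{st}$. Then $\|k\|_{p,cb}$ is the least constant $K$ such that $\|k\circ A\|_p\leq K\|A\|_p$ for all $H$ and $A$. Restricting to $H=\C$ gives the norm of $k$ on $S_p$. We say that $k$ is of \emph{weak type $(1,1)$} with constant $K$ if $\|k\circ A\|_{1,\infty}\leq K\|A\|_1$ for all $H$ and $A$.

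The norm $\|\cdot\|_{p,cb}$ is submultiplicative for the pointwise product. It does not increase when $k$ is pulled back along maps $S'\to S$ and $T'\to T$, since repeated rows and columns can be absorbed into $H$. We also record the inequality
\begin{equation}\label{quasi}
\|A_1+\dots+A_l\|_{1,\infty}\leq l\,\big(\|A_1\|_{1,\infty}+\dots+\|A_l\|_{1,\infty}\big),
\end{equation}
which follows from $s_{l(n-1)+1}(\sum_i A_i)\leq\sum_i s_n(A_i)$.

The only estimate that we need is the classical one for triangular truncation. See \cite{Mac} and Chapter~III of \cite{GK}, or \cite{Ran} and Section~8 of \cite{PX} for a more general version.

\begin{thm}\label{triangular}
There is an absolute constant $\kappa\geq1$ with the following property. Let $e_0,\dots,e_n$ be pairwise-orthogonal projections on a finite dimensional Hilbert space, with sum the identity. For an operator $A$, set $\Delta(A):=\sum_{l\leq i}e_iAe_l$. Then, for $1<p<\infty$,
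\[\|\Delta(A)\|_p\leq\kappa\,\frac{p^2}{p-1}\,\|A\|_p,\qquad\|\Delta(A)\|_{1,\infty}\leq\kappa\,\|A\|_1.\]
\end{thm}

We say that a kernel is \emph{triangular} if it has the form $k(s,t)=\one_{D(s)}(t)$, where the sets $D(s)$ are down-sets for a single total order on $T$.

\begin{lem}\label{triangular kernels}
Every triangular kernel $k$ satisfies $\|k\|_{p,cb}\leq\kappa p^2/(p-1)$ and is of weak type $(1,1)$ with constant $\kappa$.
\end{lem}
\begin{proof}
We can assume that $S$ is finite and that $T=\{t_1<\dots<t_n\}$. Then $k(s,t_l)=1$ if and only if $l\leq|D(s)|$. Extend a matrix $A$ by zero to an operator on $(\ell^2(S)\oplus\ell^2(T))\otimes H$. For $0\leq i\leq n$, let $e_i$ be the coordinate projection corresponding to the rows $s$ with $|D(s)|=i$ and, if $i\geq1$, to the column $t_i$. Then $k\circ A=\Delta(A)$ and Theorem~\ref{triangular} applies.
\end{proof}

\section{Halfspaces as signed sums of intervals.}

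\subsection{Coherent chains.}\label{chains sect}

Throughout Section~\ref{chains sect}, $P$ is a finite poset. We put no restriction on the width of $P$ itself.

\begin{defn}
An \emph{$r$-selector} on $P$ is a map $c$ that assigns to each $I\in\DD_r(P)$ a chain $c(I)\subseteq I$. It is \emph{coherent} if, for all $I,I'\in\DD_r(P)$ and all $p\in c(I)\cap c(I')$, we have
\[c(I)\cap\dn p=c(I')\cap\dn p.\]
\end{defn}

Our goal is the following.

\begin{prop}\label{selectors}
For every $r\geq1$, there are signs $\epsilon_1,\dots,\epsilon_{N(r)}$, depending only on $r$, with the following property. Every finite poset $P$ admits coherent $r$-selectors $c_1,\dots,c_{N(r)}$ such that
\[\one_I=\sum_{j=1}^{N(r)}\epsilon_j\one_{c_j(I)}\qquad\text{for all }I\in\DD_r(P).\]
\end{prop}

For the inductive step, fix $r\geq2$. We stratify $P$ in the way that hyperplanes are stratified by corners in \cite{Wri}. Set $U_0:=P$ and
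\[U_{n+1}:=\{p\in P\mid\text{the set }\{q\in U_n\mid q<p\}\text{ contains an antichain of size }r\}.\]
Each $U_n$ is an up-set, and it follows that $U_{n+1}\subseteq U_n$. Minimal elements of $U_n$ do not lie in $U_{n+1}$, so $U_n$ is empty for large $n$. Thus the \emph{levels} $P_n:=U_n\setminus U_{n+1}$ partition $P$. We regard each level as a poset with the induced order.

\begin{lem}\label{levels}
Let $p\in P_n$.
\begin{enumerate}
\item The set $\dn p\cap P_n$ has width at most $r-1$.
\item If $p\in I\in\DD_r(P)$, then $I\cap P_l=\dn p\cap P_l$ for all $0\leq l\leq n-2$.
\item We have $\dn p\cap P_l=\emptyset$ for all $l>n$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $r\geq2$, an antichain of size $r$ in $\dn p\cap P_n$ cannot contain $p$. Its existence would therefore imply that $p\in U_{n+1}$. This proves part~1.

In part~2, one inclusion holds because $I$ is a down-set. For the other, consider $q\in I\cap P_l$ with $l\leq n-2$; note that $q\notin U_{n-1}$. Since $p\in U_n$, there is an antichain $B\subseteq U_{n-1}$ of size $r$ whose elements are smaller than $p$. The set $B\cup\{q\}$ has $r+1$ elements and is contained in $I$, so $q$ is comparable with some $b\in B$. We cannot have $b\leq q$, as $U_{n-1}$ is an up-set. Hence $q<b<p$.

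Part~3 holds because $U_{n+1}$ is an up-set that misses $p$.
\end{proof}

Part~2 is the source of coherence: a single element of $I$ determines all of $I$ from two levels below it downwards. Part~1 lets us lower the width within each level, as follows.

\begin{lem}\label{one level}
For each $n$, there are maps $D_1,\dots,D_{2r-1}\colon\DD_r(P_n)\to\DD_{r-1}(P_n)$ such that, for all $L\in\DD_r(P_n)$, we have $D_s(L)\subseteq L$ and
\[\one_L=\sum_{s=1}^{2r-1}(-1)^{s-1}\one_{D_s(L)}.\]
\end{lem}
\begin{proof}
For each $L$, choose an enumeration $p_1,\dots,p_k$ of its maximal elements. They form an antichain, so $k\leq r$. Set $L_i:=\dn p_i\cap P_n$ for $i\leq k$ and $L_i:=\emptyset$ for $k<i\leq r$. Then $L=L_1\cup\dots\cup L_r$. Define
\begin{align*}
D_{2i-1}(L)&:=L_i&&\text{for }1\leq i\leq r,\\
D_{2i-2}(L)&:=L_i\cap(L_1\cup\dots\cup L_{i-1})&&\text{for }2\leq i\leq r.
\end{align*}
These are down-sets of $P_n$. Each is contained in some $L_i$, so it has width at most $r-1$ by part~1 of Lemma~\ref{levels}. The required identity says that the sets $L_i\setminus(L_1\cup\dots\cup L_{i-1})$ partition $L$.
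\end{proof}

\begin{proof}[Proof of Proposition~\ref{selectors}]
We argue by induction on $r$. If $r=1$, every $I\in\DD_1(P)$ is a chain, and we take $c_1(I):=I$ and $\epsilon_1:=1$. This selector is coherent, as $I\cap\dn p=\dn p$ whenever $p\in I$.

Suppose that $r\geq2$ and let $\epsilon'_1,\dots,\epsilon'_{N(r-1)}$ be the signs for $r-1$. Applying the inductive hypothesis to each level $P_n$, we obtain coherent $(r-1)$-selectors $c^n_1,\dots,c^n_{N(r-1)}$ on $P_n$. If $I\in\DD_r(P)$, then $I\cap P_n\in\DD_r(P_n)$. For $1\leq s\leq 2r-1$ and $1\leq j\leq N(r-1)$, we can thus consider the chain
\[\gamma^n_{s,j}(I):=c^n_j\big(D_s(I\cap P_n)\big)\subseteq I\cap P_n.\]
It depends on $I$ only through $I\cap P_n$. For $e\in\{0,1\}$, set
\[c_{e,s,j}(I):=\bigcup_{n\equiv e\ (\mathrm{mod}\ 2)}\gamma^n_{s,j}(I),\qquad\epsilon_{e,s,j}:=(-1)^{s-1}\epsilon'_j.\]
There are $2(2r-1)N(r-1)=N(r)$ triples $(e,s,j)$, and the signs depend only on $r$. By Lemma~\ref{one level} and the inductive hypothesis,
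\[\one_I=\sum_n\one_{I\cap P_n}=\sum_n\sum_{s,j}(-1)^{s-1}\epsilon'_j\one_{\gamma^n_{s,j}(I)}=\sum_{e,s,j}\epsilon_{e,s,j}\one_{c_{e,s,j}(I)}.\]

Fix a triple $(e,s,j)$ and write $c$ and $\gamma^n$ for $c_{e,s,j}$ and $\gamma^n_{s,j}$. If $l\leq n-2$, every element of $I\cap P_l$ is smaller than every element of $I\cap P_n$, by part~2 of Lemma~\ref{levels}. Hence $c(I)$ is a chain and $c$ is an $r$-selector.

It remains to check coherence. Let $p\in c(I)\cap c(I')$ lie in the level $P_n$, so that $n\equiv e$ and $p\in\gamma^n(I)\cap\gamma^n(I')$. We compare $\gamma^l(I)\cap\dn p$ and $\gamma^l(I')\cap\dn p$ for each $l\equiv e$. If $l>n$, both sets are empty by part~3 of Lemma~\ref{levels}. If $l=n$, they coincide because $c^n_j$ is coherent. Finally, if $l<n$, then $l\leq n-2$ and part~2 of Lemma~\ref{levels} gives
\[I\cap P_l=\dn p\cap P_l=I'\cap P_l.\]
Thus $\gamma^l(I)=\gamma^l(I')$ in this case. We conclude that $c(I)\cap\dn p=c(I')\cap\dn p$.
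\end{proof}

\begin{rmk}
An element of $I\cap I'$ may well lie in $c_j(I)$ and not in $c_j(I')$. So the selectors do not induce a colouring of $P$, and there is no conflict with the examples in \cite{BvdV,CH,DP}.
\end{rmk}

\subsection{From chains to total orders.}\label{orders sect}

Theorem~\ref{A} is the case of the next result where $X=M$ and $\FF$ consists of the halfspaces that miss $o$. The signs $\epsilon_j$ are those of Proposition~\ref{selectors}.

\begin{thm}\label{families}
Let $X$ be a set, let $o\in X$ and let $\FF$ be a family of subsets of $X\setminus\{o\}$. Suppose that, for some $r\geq1$, no $r+1$ members of $\FF$ pairwise cross in $X$. Set $N=N(r)$. Then there exist total orders $<_1,\dots,<_N$ on $X$ and sets $J_j(F)$, for $F\in\FF$ and $1\leq j\leq N$, such that:
\begin{enumerate}
\item $J_j(F)$ is contained in $F$ and is an order-interval for $<_j$;
\item $\one_F=\sum_{j=1}^N\epsilon_j\one_{J_j(F)}$.
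\end{enumerate}
\end{thm}
\begin{proof}
Suppose first that $\FF$ is finite; $X$ may be infinite. Let $P$ be the set $\FF$ ordered by reverse inclusion. For $x\in X$, the set $\sigma_x:=\{F\in\FF\mid x\in F\}$ is a down-set of $P$. Two incomparable elements of $\sigma_x$ cross, since they both contain $x$ and both miss $o$. Hence $\sigma_x\in\DD_r(P)$. With the selectors provided by Proposition~\ref{selectors}, define
\[J_j(F):=\{x\in X\mid F\in c_j(\sigma_x)\}.\]
As $c_j(\sigma_x)\subseteq\sigma_x$, we have $J_j(F)\subseteq F$. Moreover,
\[\one_F(x)=\one_{\sigma_x}(F)=\sum_j\epsilon_j\one_{c_j(\sigma_x)}(F)=\sum_j\epsilon_j\one_{J_j(F)}(x).\]

We now construct the orders. Let $w_j(x)$ be the word in the alphabet $\FF$ that lists the chain $c_j(\sigma_x)$ increasingly with respect to $P$. Choose any total order on the alphabet and order words lexicographically, with each word preceding its proper extensions. Let $<_j$ be a total order on $X$ for which $w_j$ is weakly increasing.

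Suppose that $J_j(F)\neq\emptyset$. For $x\in J_j(F)$, the prefix of $w_j(x)$ that ends with the letter $F$ lists the set $c_j(\sigma_x)\cap\dn F$. By coherence, this prefix is a word $u$ that does not depend on $x\in J_j(F)$. Conversely, if $u$ is a prefix of $w_j(y)$, then $F\in c_j(\sigma_y)$. Thus
\[J_j(F)=\{x\in X\mid u\text{ is a prefix of }w_j(x)\}.\]
The words with a given prefix form an order-interval for the lexicographic order, so $J_j(F)$ is an order-interval for $<_j$.

Let now $\FF$ be arbitrary. The total orders on $X$ form a closed subset $\mathcal{O}\subseteq\{0,1\}^{X\times X}$. A choice of orders $<_j$ and subsets $J_j(F)\subseteq X$ is a point of the compact space
\[\Omega:=\mathcal{O}^N\times\big(\{0,1\}^X\big)^{\{1,\dots,N\}\times\FF}.\]
For $F\in\FF$, let $\Omega_F\subseteq\Omega$ be the set of choices for which conditions~1 and~2 hold for $F$. This set is closed, since it is defined by constraints that each involve finitely many coordinates. By the first part of the proof, any finitely many of the sets $\Omega_F$ have a common point. Hence they all do.
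\end{proof}

\section{Applications.}

\subsection{Hilbert transforms.}\label{mult sect}

Let $M$ be a median algebra of finite rank $r\geq1$. Fix $o\in M$ and apply Theorem~\ref{A}. For a halfspace $\h$ containing $o$, we set $J_j(\h):=J_j(M\setminus\h)$. Then, for every $\h\in\HH$, the sum $\sum_j\epsilon_j\one_{J_j(\h)}(x)$ equals $1$ if $x$ and $o$ are on opposite sides of $\h$, and $0$ otherwise. That is,
\begin{equation}\label{formula}
\sgn_M(\h,x)=\sgn_M(\h,o)\Big(1-2\sum_{j=1}^N\epsilon_j\one_{J_j(\h)}(x)\Big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{B}]
We begin with part~1. Let $D_j^+(\h)$ be the smallest down-set of $(M,<_j)$ that contains $J_j(\h)$. Since $J_j(\h)$ is an order-interval, $D_j^-(\h):=D_j^+(\h)\setminus J_j(\h)$ is also a down-set. So the kernels $k_j^{\pm}(\h,x):=\one_{D_j^{\pm}(\h)}(x)$ are triangular, and their difference is $\one_{J_j(\h)}(x)$.

Let $V$ be the unitary operator that multiplies the row $\h$ by $\sgn_M(\h,o)$. By~\eqref{formula}, every matrix $A$ satisfies
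\[\sgn_M\circ A=V\Big(A-2\sum_{j=1}^N\epsilon_j\big(k_j^+\circ A-k_j^-\circ A\big)\Big).\]
Lemma~\ref{triangular kernels} and~\eqref{quasi} now yield
\begin{align*}
\|\sgn_M\circ A\|_p&\leq\Big(1+4N\kappa\,\frac{p^2}{p-1}\Big)\|A\|_p,\\
\|\sgn_M\circ A\|_{1,\infty}&\leq(2N+1)(1+4N\kappa)\,\|A\|_1.
\end{align*}
We can take $C=15\kappa$.

For part~2, let $n$ be the power of $2$ with $r/2<n\leq r$. Choose pairwise-crossing halfspaces $\h_1,\dots,\h_n$ and an $n\times n$ Hadamard matrix $W$. By Helly's theorem, there are points $x_1,\dots,x_n$ with $\sgn_M(\h_i,x_l)=W_{il}$ for all $i,l$. Thus $W$ is a submatrix of $\sgn_M$. If $E$ is the $n\times n$ matrix with all entries equal to $1$, we have $W\circ W=E$ and $W\circ E=W$. Since $\|E\|_p=n$ and $\|W\|_p=n^{1/2+1/p}$, the norm of $\sgn_M$ on $S_p$ is at least $n^{|1/2-1/p|}$.
\end{proof}

Recall that the Herz--Schur multiplier with symbol $\varphi\colon G\to\C$ is given by the kernel $(a,b)\mapsto\varphi(ab^{-1})$. The Fourier multiplier with symbol $\varphi$ is the map $\lambda_g\mapsto\varphi(g)\lambda_g$ on the $L_p$-space of the group von Neumann algebra.

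\begin{proof}[Proof of Corollary~\ref{C}]
We have $\varphi(ab^{-1})=\sgn_M(a^{-1}\h,b^{-1}x)$. So the Herz--Schur kernel is a pull-back of $\sgn_M$, and Theorem~\ref{B} applies. If $G$ is discrete and amenable, a theorem of Neuwirth and Ricard \cite{NR} states that the Fourier multiplier on $L_p$ and the Herz--Schur multiplier on $S_p$ have the same completely bounded norm.
\end{proof}

In a free group, the set of reduced words that begin with a given nontrivial word is a halfspace. In higher rank, the corresponding sets are the \emph{shadows} $\{x\in M\mid z\in I(y,x)\}$, for $y\neq z$. They too define a bounded multiplier.

\begin{cor}
Let $M$ have finite rank $r\geq1$. Consider the kernel $k$ whose rows are the pairs $(y,z)$ of distinct points of $M$, whose columns are the points $x\in M$, and which equals $1$ if $z\in I(y,x)$ and $0$ otherwise. For $1<p<\infty$, we have
\[\|k\|_{p,cb}\leq\Big(C\,N(r)\,\frac{p^2}{p-1}\Big)^r.\]
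\end{cor}
\begin{proof}
It suffices to consider a finite set of columns $Y\subseteq M$. Given $y\neq z$, let $\HH(y|z)$ be the nonempty set of halfspaces that contain $z$ and miss $y$. Since intervals are convex and disjoint convex sets are separated by halfspaces, we have $z\in I(y,x)$ if and only if $x$ lies in every element of $\HH(y|z)$.

Consider the inclusion-minimal sets among the traces $\h\cap Y$ with $\h\in\HH(y|z)$, and choose one halfspace for each of them. The chosen halfspaces are pairwise incomparable, contain $z$ and miss $y$. They therefore cross pairwise, so there are at most $r$ of them. List them, possibly with repetitions, as $\h_1(y,z),\dots,\h_r(y,z)$. For $x\in Y$, we obtain
\[k\big((y,z),x\big)=\prod_{i=1}^r\frac{1+\sgn_M(\h_i(y,z),x)}{2}.\]
Each factor is a pull-back of $(1+\sgn_M)/2$, and we conclude by Theorem~\ref{B}.
\end{proof}

\subsection{Linearising walls.}\label{sign sect}

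\begin{proof}[Proof of Corollary~\ref{D}]
The sum in~\eqref{formula} only takes the values $0$ and $1$, so it is determined by its parity. This gives
\[\sgn_M(\h,x)=\sgn_M(\h,o)\prod_{j=1}^N(-1)^{\one_{J_j(\h)}(x)}.\]
Let $t_j\colon Y\to\{1,\dots,|Y|\}$ be the bijection that is increasing for $<_j$. The set $t_j(Y\cap J_j(\h))$ is either empty or of the form $\{a,a+1,\dots,b\}$. We set $q_{j,\h}(t):=1$ in the first case, and $q_{j,\h}(t):=(t-a+\tfrac12)(t-b-\tfrac12)$ in the second. For $x\in Y$, the number
\[\sgn_M(\h,o)\prod_{j=1}^Nq_{j,\h}(t_j(x))\]
is then nonzero, with sign $\sgn_M(\h,x)$. It is a linear combination of the $3^N$ monomials $t_1(x)^{a_1}\cdots t_N(x)^{a_N}$ with $a_j\in\{0,1,2\}$, and the coefficients do not depend on $x$. We take these monomials as the coordinates of $\iota(x)$.
\end{proof}

\end{document}
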